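\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathscr H}
\newcommand{\Law}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\MCov}{MCov}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Convergence of the Lifted Gradient Flow\\ of the Bass Functional\\ for Arbitrary Marginals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
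The gradient flow of the lifted Bass functional was introduced to compute
stretched Brownian motion, the solution of the martingale Benamou--Brenier
problem. Its convergence has been established for compactly supported
irreducible marginals whose source support stays away from the boundary of
the target. We remove all of these assumptions, and convex order as well.
For any two probability measures on $\R^d$ with finite second moments and any
square-integrable initial state, the martingales generated by the flow converge
in $L^2$ to stretched Brownian motion. If the measures are not in convex order,
the limit starts from the Wasserstein projection of the source. For a
nondegenerate target, the states themselves converge in probability, up to
translations, exactly when the projected pair is irreducible. They then select
the optimal Bass martingale, although non-optimal ones may exist.

The proof writes the functional gap as an expected Fenchel gap. A Gaussian
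shift shows that this quantity controls the distance to stretched Brownian
motion, whether or not the functional has a minimizer. An exchange between two
independent copies shows that it controls the state.

We also obtain rates. Under the assumptions of the known convergence theorem,
and with no condition on densities, convergence is exponential if and only if
the initial state has an exponential moment. For general irreducible pairs in
the plane it can be arbitrarily slow. Finally, stopping the flow at time
$1/\delta$ recovers stretched Brownian motion from marginals known up to an
error $\delta$, although this process is discontinuous in the marginals.
\end{abstract}

\section{Introduction}

A descent method is usually justified by showing that it approaches a
minimizer. That justification is lost when the infimum is not attained, or is
$-\infty$. Both cases are common in martingale transport. Does the method
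still produce the object it was designed to compute?

Here that object is \emph{stretched Brownian motion}. Among the martingales
with initial law $\mu$ and terminal law $\nu$, it is the one most correlated
with a Brownian motion. It exists and is unique in law whenever
$\mu,\nu\in\mathcal P_2(\R^d)$ are in convex order~\cite{BBHK}.
Backhoff-Veraguas, Pammer, and Schachermayer~\cite{BPS} proposed to find it by
the gradient flow of the lifted Bass functional. They proved convergence for
irreducible pairs with compact supports such that $\supp\mu$ lies in the
interior of the convex hull of $\supp\nu$. Litvinov~\cite{Lit} proved their
conjectured exponential rate in dimensions $d\ge2$, for bounded initial states
and target densities bounded above and below on a convex support.

Outside this class there are real obstructions. The class excludes Gaussian
and lognormal marginals. For reducible pairs there is no Bass measure to
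converge to. Marginals estimated from data need not be in convex order.
Moreover, Beiglb\"ock, Hasenbichler, and Pammer~\cite{BHP} recently showed that
an irreducible compactly supported pair can admit a Bass martingale which is
\emph{not} stretched Brownian motion, and that stretched Brownian motion can be
discontinuous at such a pair. We prove that none of this prevents the flow from
finding the right martingale.

\subsection{The flow and its martingales}

Take $X\sim\mu$, an independent Brownian motion $B$, and $\Gamma=B_1$. A state
is a square-integrable function $Z$ of $X$. Let $\nabla v_Z$ be the Brenier map
from the law of $Z+\Gamma$ to $\nu$, and put $Y_Z=\nabla v_Z(Z+\Gamma)$. The
lifted Bass functional and its flow are
\[
 V(Z)=\E\ip{Z+\Gamma}{Y_Z}-\E\ip ZX,\qquad
 \dot Z_t=X-\E[Y_{Z_t}\mid X].
\]
Each state defines a martingale $s\mapsto\E[Y_Z\mid X,B_s]$, $0\le s\le1$.
It ends with the correct law $\nu$, but may start at the wrong point. The flow
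moves the state so as to correct this starting point.

\subsection{From states to martingales}

Earlier work follows the states $Z_t$, which in general escape to infinity.
We follow the martingales. Let $\bar\mu$ be the measure closest to $\mu$ in
$W_2$ among those dominated by $\nu$ in convex order. Our main theorem says
that \emph{the martingales of the flow always converge to stretched Brownian
motion from $\bar\mu$ to $\nu$}.

The behavior of the states then classifies the marginals. The states move off
at the linear speed $W_2(\mu,\bar\mu)$, so they grow sublinearly exactly when
convex order holds. For nondegenerate $\nu$, they settle up to translations
exactly when $(\bar\mu,\nu)$ is irreducible.

\subsection{The main idea of the proof}

Let $Y^\star$ be the terminal value of stretched Brownian motion. In convex
order,
\[
 V(Z)-\inf V=\E\bigl[v_Z(Z+\Gamma)+v_Z^*(Y^\star)-\ip{Z+\Gamma}{Y^\star}\bigr].
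\]
This identity involves the current potential and the primal optimizer. Both
always exist. The integrand bounds $|Y_Z-Y^\star|$ up to a second difference of
$v_Z$. The Gaussian noise bounds the mean of that second difference uniformly
in $Z$, however far the state has traveled. So the martingale converges as soon
as the gap tends to zero.

Without convex order, the flow of $V$ is the flow of the projected problem plus
a constant drift. The projection inequality shows that this drift never
increases the gap.

To control the state, we exchange the target points of two independent copies.
This gives a growth bound for $V$ that needs neither a density nor a bounded
state.

\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the statements and the known results that we
use. Section~\ref{sec:gap} relates the gap to the terminal value, and
Section~\ref{sec:flow} proves convergence of the martingales.
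Section~\ref{sec:copies} treats the states. Sections~\ref{sec:rates}
and~\ref{sec:inexact} deal with rates and with inexact marginals.
Section~\ref{sec:related} compares the results with other work, and the last
two sections describe the status of the proofs and conclude.

\section{The setting and the main results}\label{sec:setting}

\subsection{The data}

Let $d\ge1$ and $\mu,\nu\in\mathcal P_2(\R^d)$. No other assumption is in force
unless it is stated. Let $\sigma^2$ be the largest eigenvalue of the covariance
matrix of $\nu$. We call $\nu$ \emph{nondegenerate} if it is not carried by a
hyperplane. A pair $\mu\le_{cx}\nu$ is \emph{irreducible} if, whenever
$\mu(A)>0$ and $\nu(A')>0$, some martingale coupling charges $A\times A'$.
It is \emph{strictly irreducible} if, in addition, $\supp\mu$ is a compact
subset of the interior of the convex hull of $\supp\nu$.

The probability space carries three independent objects: a random element
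$\xi$ of a Polish space, a $d$-dimensional Brownian motion $B$, and a uniform
variable used only to realize couplings. Put $\G=\sigma(\xi)$,
$\cH=L^2(\G;\R^d)$, and $\Gamma=B_1\sim\gamma$. Fix $X\in\cH$ with law $\mu$.
The setting of~\cite{BPS,Lit} is $\xi=X$. A larger $\G$ is needed only in
Theorem~\ref{thm:inexact}. We write $\norm\cdot$ for the $L^2$ norm and
$\ip\cdot\cdot_\cH$ for the inner product of $\cH$.

For $Z\in\cH$, the law of $Z+\Gamma$ has a positive density. Its Brenier
potential $v_Z$ towards $\nu$ is therefore finite on $\R^d$. Set
\[
 Y_Z=\nabla v_Z(Z+\Gamma),\qquad
 V(Z)=\MCov(\Law(Z+\Gamma),\nu)-\ip ZX_\cH,\qquad
 g(Z)=\E[Y_Z\mid\G]-X,
\]
where $\MCov$ is the maximum of $\int\ip wy\,d\pi$ over couplings. The
functional $V$ is convex with continuous gradient $g$
(\cite[Lemma~2.1]{BPS}; see also Section~\ref{sec:gap}). We study
\begin{equation}\label{eq:flow}
 \dot Z_t=-g(Z_t),\qquad Z_0\in\cH,
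\end{equation}
and write $Y_t=Y_{Z_t}$. With $\mathcal F_s=\G\vee\sigma(B_r:r\le s)$, the
martingale of the flow at time $t$ is $M^t_s=\E[Y_t\mid\mathcal F_s]$,
$0\le s\le1$.

\subsection{The limiting martingale}

Let $\K$ be the set of random vectors $Y$ with $\Law(Y)\le_{cx}\nu$. It is
convex, closed, and bounded in $L^2$, hence weakly compact. It is also stable
under conditional expectations. Let $\bar X$ be the point of $\K\cap\cH$
nearest to $X$, and put
\[
 p=\bar X-X,\qquad\bar\mu=\Law(\bar X).
\]
Conditioning a competitor on $X$ does not increase its distance to $X$. Hence
$\bar X$ is a function of $X$, and $\bar\mu$ is the Wasserstein projection of
$\mu$ in convex order studied in~\cite{ACJ,GJ}, with
$\norm p=W_2(\mu,\bar\mu)$. In particular, $p=0$ if and only if
$\mu\le_{cx}\nu$. Define
\begin{gather*}
 \K_0=\{Y\in\K:\E[Y\mid\G]=\bar X\},\qquad
 P=\max_{Y\in\K_0}\E\ip\Gamma Y,\\
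 \Delta(Z)=V(Z)-\ip Zp_\cH-P.
\end{gather*}
Thus $\Delta+P$ is the lifted Bass functional with $\bar X$ in place of $X$.

\begin{proposition}\label{prop:limit}
We have $\inf_\cH\Delta=0$. The maximum defining $P$ is attained at a unique
$Y^\star$, which has law $\nu$ and is a function of $(\bar X,\Gamma)$. The
process $M^\star_s=\E[Y^\star\mid\mathcal F_s]$ is stretched Brownian motion
from $\bar\mu$ to $\nu$. For every $Z\in\cH$,
\begin{equation}\label{eq:errorbound}
 \E|Y_Z-Y^\star|\le4\sqrt{d\,\sigma\,\Delta(Z)}.
\end{equation}
\end{proposition}

Existence, uniqueness, and duality are known~\cite{BBHK,BST}. What we need from
this proposition is the error bound~\eqref{eq:errorbound}. It follows from
$\inf\Delta=0$ that
\[
 \omega(t):=\inf_{W\in\cH}\Bigl\{\Delta(W)+\frac{\norm{W-Z_0}^2}{2t}\Bigr\}
 \longrightarrow0\qquad(t\to\infty).
\]
If $\Delta$ has a minimizer, then $\omega(t)=O(1/t)$.

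\subsection{The main theorem}

\begin{theorem}[Convergence for arbitrary marginals]\label{thm:main}
Let $\mu,\nu\in\mathcal P_2(\R^d)$ and $Z_0\in\cH$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $t\to\infty$,
\[
 \E\sup_{0\le s\le1}|M^t_s-M^\star_s|^2\longrightarrow0.
\]
For all $t>0$, $\Delta(Z_t)\le\omega(t)$ and
$\E|Y_t-Y^\star|\le4\sqrt{d\,\sigma\,\omega(t)}$.
\item $\norm{M_0^t-\bar X}^2\le2\Delta(Z_0)/t$ for all $t>0$, and
$\norm{Z_t+tp}=o(\sqrt t)$.
\item If $\nu$ is nondegenerate, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\bar\mu,\nu)$ is irreducible;
\item $Z_t-c_t$ converges in probability for some constants $c_t\in\R^d$;
\item the laws of $Z_{t_n}-c_n$ are tight for some $t_n\to\infty$ and
$c_n\in\R^d$.
\end{enumerate}
In that case the limit $Z^\star$ in \textup{(b)} satisfies
$Y^\star=\nabla v(Z^\star+\Gamma)$ for a convex function $v$. Thus its law is a
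Bass measure of stretched Brownian motion.
\end{enumerate}
If $\supp\nu$ lies in a ball of radius $L$ and $0<\eta\le1/L$, then
\textup{(i)} and \textup{(iii)} also hold for the iteration
$Z_{t+\eta}=Z_t-\eta g(Z_t)$, $t\in\{0,\eta,2\eta,\dots\}$.
\end{theorem}

The limit $Z^\star$ is not required to have any moments.

\subsection{Rates and inexact marginals}

\begin{theorem}[Rates]\label{thm:rates}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $(\mu,\nu)$ be strictly irreducible and $Z_0\in\cH$. Then $V$ has a
bounded minimizer $Z^\star$ with mean $\E Z_0$, and for some $c>0$,
\begin{equation}\label{eq:tailrate}
 \norm{Z_t-Z^\star}^2\le e^{-ct}\norm{Z_0-Z^\star}^2
 +4\,\E(|Z_0|-ct)_+^2\qquad(t\ge0).
\end{equation}
If $\E e^{a|Z_0|}<\infty$ for some $a>0$, there is $\kappa>0$ such that for all
$t\ge0$,
\begin{equation}\label{eq:exp}
 \norm{Z_t-Z^\star}\le e^{-\kappa t}\norm{Z_0-Z^\star},\qquad
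 \Delta(Z_t)\le e^{-\kappa t}\Delta(Z_0).
\end{equation}
Conversely, if $\nu$ has compact support, either estimate in~\eqref{eq:exp}
implies that $|Z_0|$ has an exponential moment.
\item If $\mu$ and $\nu$ have finite supports, then $\omega(t)=O(t^{-1}\log t)$.
Neither convex order nor irreducibility is needed.
\item Let $\rho:[0,\infty)\to(0,\infty)$ decrease to zero. There is a compactly
supported irreducible pair on $\R^2$ such that, for $Z_0=0$, neither
$\Delta(Z_t)$ nor $\norm{Y_t-Y^\star}$ is $O(\rho(t))$.
\end{enumerate}
\end{theorem}

The constants in (i) may depend on the marginals and on $Z_0$.
By~\eqref{eq:errorbound}, each upper bound for the gap also gives a rate for
the martingale.

\begin{theorem}[Inexact marginals]\label{thm:inexact}
Let $\mu\le_{cx}\nu$, and define $\omega$ with $Z_0=0$. Let $\delta>0$,
$X'\in\cH$, and $\nu'\in\mathcal P_2(\R^d)$ satisfy
$\norm{X'-X}+W_2(\nu,\nu')\le\delta$. Run the flow for $(X',\nu')$ from $0$
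until time $1/\delta$, and let $Y'$ be the resulting terminal value. Then
\[
 \E|Y'-Y^\star|\le\delta+
 4\Bigl[d(\sigma+\delta)\bigl(2\,\omega(1/\delta)+5\sqrt d\,\delta\bigr)\Bigr]^{1/2}.
\]
The right-hand side tends to zero with $\delta$. It is $O(\sqrt\delta)$ if $V$
has a minimizer in $\cH$.
\end{theorem}

The perturbed marginals need not be in convex order. Their flow stays in
$L^2(\sigma(X');\R^d)$, so it is computed from them alone.

\paragraph{Results taken from the literature.}
Besides the theorems of Brenier and Strassen and the minimax theorem, we use
the following facts.
\begin{enumerate}[label=(K\arabic*)]
\item The gradient flow of a convex $C^1$ function on a Hilbert space exists,
is unique, and is $C^1$. The norm of the gradient is nonincreasing along
it~\cite[Theorem~3.1]{Brezis}.
\item Stretched Brownian motion from $\bar\mu$ to $\nu$ is the maximizer,
unique in law, of $\E\ip{N_1}{B_1}$ over martingales
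$N_s=N_0+\int_0^s\alpha_r\,dB_r$ with these marginals, on arbitrary filtered
spaces. If $\pi$ is the law of its endpoints, the maximum equals
$\int\MCov(\pi_x,\gamma)\,\bar\mu(dx)$~\cite[Theorems~1.5 and~2.2]{BBHK}.
\item If $(\bar\mu,\nu)$ is irreducible and $\nu$ is nondegenerate, there are a
convex $v:\R^d\to\R$ and a Borel map $\zeta$ such that this coupling $\pi$ is
the law of $(\bar X,\nabla v(\zeta(\bar X)+\Gamma))$~\cite[Theorem~1.4]{BBST}.
We do not use the converse assertion that Bass martingales are optimal,
which~\cite{BHP} disproves.
\item If a finite system of linear equations and inequalities has a solution,
the distance from any point to the solution set is at most a constant times the
violation of the constraints at that point~\cite{Hoffman}.
\end{enumerate}

\section{The Fenchel gap and the terminal value}\label{sec:gap}

\subsection{A bound that is uniform in the state}

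For $Z\in\cH$, set
\[
 G_Z(w,y)=v_Z(w)+v_Z^*(y)-\ip wy\ge0.
\]
We have $v_Z(Z+\Gamma)+v_Z^*(Y_Z)=\ip{Z+\Gamma}{Y_Z}$. Both terms on the left
have affine minorants, so both are integrable. For $Y\in\K$, convex order gives
$\E v_Z^*(Y)\le\E v_Z^*(Y_Z)$. Consequently,
\begin{equation}\label{eq:fenchel}
 0\le\E G_Z(Z+\Gamma,Y)\le\E\ip{Z+\Gamma}{Y_Z-Y}\qquad(Y\in\K).
\end{equation}
In particular, $Y_Z$ maximizes $\E\ip{Z+\Gamma}Y$ over $\K$.

\begin{lemma}\label{lem:one}
Let $Z\in\cH$, $Y\in\K$, and $A=\E\ip{Z+\Gamma}{Y_Z-Y}$. For every unit vector
$e$,
\[
 \E|\ip e{Y_Z-Y}|\le3\sqrt{\sigma A}.
\]
Moreover, $\E|Y_Z-Y|\le4\sqrt{d\,\sigma A}$.
\end{lemma}

\begin{proof}
The vectors $Y$ and $Y_Z$ have the same mean, and their $e$-components have
variance at most $\sigma^2$. The left-hand side of the first bound is therefore
at most $2\sigma$. We may thus assume $A<\sigma$.

Write $v=v_Z$ and $W=Z+\Gamma$, and fix $0<r\le1$. At a point $w$ where $v$ is
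differentiable, Fenchel's inequality at $w\pm re$ gives
\[
 \pm r\ip e{y-\nabla v(w)}\le G_Z(w,y)
 +\bigl[v(w\pm re)-v(w)\mp r\,\partial_ev(w)\bigr].
\]
The two brackets are nonnegative, and their sum is
$S(w)=v(w+re)+v(w-re)-2v(w)$. By~\eqref{eq:fenchel},
\begin{equation}\label{eq:second}
 r\,\E|\ip e{Y-Y_Z}|\le A+\E S(W).
\end{equation}

Let $N=\ip e\Gamma$. Since $Z$ is independent of $\Gamma$, a shift of the
Gaussian variable gives
\[
 \E S(W)=\int_0^r\E\bigl[\partial_ev(W+se)-\partial_ev(W-se)\bigr]ds
 =\int_0^r\E\bigl[\ip e{Y_Z}\,D_s\bigr]ds,
\]
where $D_s=e^{sN-s^2/2}-e^{-sN-s^2/2}$. We have $\E D_s=0$ and
$\E D_s^2=4\sinh(s^2)\le(2.2\,s)^2$ for $s\le1$. Cauchy--Schwarz yields
$\E S(W)\le1.1\,\sigma r^2$. Take $r=\sqrt{A/\sigma}$ in~\eqref{eq:second}, or
let $r\downarrow0$ if $A=0$. This proves the first bound.

For the second, average over a standard Gaussian direction. Use
$\int|\ip xy|\,\gamma(dx)=\sqrt{2/\pi}\,|y|$,
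$\int|x|\,\gamma(dx)\le\sqrt d$, and $3\sqrt{\pi/2}<4$.
\end{proof}

If vectors with the common law $\nu$ converge in $L^1$, they converge in $L^2$
by uniform integrability. We use this repeatedly. For example, take $Y=Y_{Z'}$
in the lemma. Optimality of $Y_{Z'}$ gives $A\le\E\ip{Z-Z'}{Y_Z-Y_{Z'}}$, so
$Z\mapsto Y_Z$ is continuous into $L^2$. The functional $V$ is a maximum of
affine functions indexed by $\K$, and $g$ is a continuous selection of its
subgradients. Hence $V$ is convex and $C^1$, with $\nabla V=g$.

\subsection{Identifying the limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By~\eqref{eq:fenchel},
\begin{equation}\label{eq:maxform}
 \Delta(Z)+P=\max_{Y\in\K}
 \bigl\{\E\ip\Gamma Y+\ip Z{\E[Y\mid\G]-\bar X}_\cH\bigr\}.
\end{equation}
The expression in braces is affine and continuous in each variable, and $\K$ is
weakly compact. We may therefore exchange $\inf_Z$ and $\max_Y$. The infimum
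over $Z$ is $-\infty$ unless $Y\in\K_0$, and $\K_0$ contains $\bar X$. Thus
$\inf\Delta=0$.

Let $Y^\star$ be any maximizer in $\K_0$. Since $\E[Y^\star\mid\G]=\bar X$,
\begin{equation}\label{eq:identity}
 \Delta(Z)=\E\ip{Z+\Gamma}{Y_Z-Y^\star}.
\end{equation}
Lemma~\ref{lem:one} now gives~\eqref{eq:errorbound}. Along any sequence with
$\Delta(Z_n)\to0$, we get $Y_{Z_n}\to Y^\star$. Hence $Y^\star$ is unique and
has law $\nu$. The vector $\E[Y^\star\mid\bar X,\Gamma]$ is also a maximizer in
$\K_0$, so it equals $Y^\star$.

By martingale representation, $M^\star$ is admissible in (K2), with value $P$.
For any admissible $N$, write $\E[N_1\mid N_0,B_1]=f(N_0,B_1)$. Then
$f(\bar X,\Gamma)\in\K_0$, and $\E\ip{N_1}{B_1}=\E\ip{f(\bar X,\Gamma)}\Gamma\le P$.
So $M^\star$ is stretched Brownian motion.
\end{proof}

\section{From the gap to convergence of the flow}\label{sec:flow}

We now prove parts (i) and (ii) of Theorem~\ref{thm:main}. Write
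$\bar g(Z)=\nabla\Delta(Z)=\E[Y_Z\mid\G]-\bar X$, so that $g=\bar g+p$. Because
$\E[Y_Z\mid\G]$ belongs to $\K\cap\cH$, the projection inequality gives
\begin{equation}\label{eq:drift}
 \ip{\bar g(Z)}p_\cH\ge0\qquad(Z\in\cH).
\end{equation}
It follows that $\Delta(W-tp)\le\Delta(W)$ for all $W\in\cH$ and $t\ge0$.

\subsection{Continuous time}

Along the flow, \eqref{eq:drift} yields
\[
 \norm{\bar g(Z_t)}^2\le\norm{g(Z_t)}^2-\norm p^2
 \le2\ip{\bar g(Z_t)}{\bar g(Z_t)+p}_\cH=-2\frac d{dt}\Delta(Z_t).
\]
Thus $\Delta(Z_t)$ is nonincreasing. By (K1), so is
$\norm{g(Z_t)}^2-\norm p^2$. Integration gives
$t\norm{\bar g(Z_t)}^2\le2\Delta(Z_0)$, which is the first assertion of (ii).

Next, compare $Z_t$ with the moving point $W-tp$. By convexity,
\[
 \frac d{dt}\,\frac12\norm{Z_t+tp-W}^2=\ip{\bar g(Z_t)}{W-tp-Z_t}_\cH
 \le\Delta(W-tp)-\Delta(Z_t)\le\Delta(W)-\Delta(Z_t).
\]
Integrating and using the monotonicity of the gap, we obtain
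\begin{equation}\label{eq:evi}
 \Delta(Z_t)+\frac{\norm{Z_t+tp-W}^2}{2t}
 \le\Delta(W)+\frac{\norm{Z_0-W}^2}{2t}\qquad(W\in\cH).
\end{equation}
Hence $\Delta(Z_t)\le\omega(t)$. Also
$\limsup_t\norm{Z_t+tp}^2/t\le2\Delta(W)$ for each $W$, which completes (ii).
The error bound~\eqref{eq:errorbound} gives $Y_t\to Y^\star$ in $L^1$, and
therefore in $L^2$. Doob's inequality completes (i).

\subsection{Fixed steps}

Let $\supp\nu$ lie in the ball of radius $L$ about $y_0$. The function
$f(z)=\E v_Z(z+\Gamma)$ satisfies
\[
 \partial_{ee}f(z)=\E\bigl[\ip e{\nabla v_Z(z+\Gamma)-y_0}\ip e\Gamma\bigr]\le L
 \qquad(|e|=1).
\]
Weak duality gives
$\MCov(\Law(Z+h+\Gamma),\nu)\le\E f(Z+h)+\int v_Z^*\,d\nu$ for $h\in\cH$, with
equality at $h=0$. Therefore
\[
 \Delta(Z+h)\le\Delta(Z)+\ip{\bar g(Z)}h_\cH+\tfrac L2\norm h^2.
\]
Put $\tilde Z=Z_t-\eta\bar g(Z_t)$, so that $Z_{t+\eta}=\tilde Z-\eta p$. The
last bound, convexity, and $\eta L\le1$ give, for every $U\in\cH$,
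\[
 \Delta(Z_{t+\eta})\le\Delta(\tilde Z)\le\Delta(U)
 +\frac{\norm{Z_t-U}^2-\norm{\tilde Z-U}^2}{2\eta}.
\]
The choice $U=Z_t$ shows that the gap is nonincreasing. For $U=W-tp$ we have
$\Delta(U)\le\Delta(W)$ and $\tilde Z-U=Z_{t+\eta}+(t+\eta)p-W$. Summing over
the steps gives~\eqref{eq:evi} again, and hence (i).

\paragraph{Comment.}
No step used a bound on the state or on its potential. This is why the argument
applies when the state diverges. The proof of (iii) below uses only
$\Delta(Z_t)\to0$, so it covers the flow and the iteration together.

\section{Two copies and the Bass measure}\label{sec:copies}

In this section $\nu$ is nondegenerate. A prime denotes an independent copy,
obtained by evaluating the same function at an independent copy of $\xi$.

\subsection{Growth of the gap}

Suppose that $(\bar\mu,\nu)$ is irreducible. With $v$ and $\zeta$ from (K3), put
$T=\nabla v$ and $Z^\star=\zeta(\bar X)$. Gradients of convex functions attain
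the maximal covariances in (K2). So $T(Z^\star+\Gamma)$ is a maximizer in
$\K_0$, and
\begin{equation}\label{eq:bass}
 Y^\star=T(Z^\star+\Gamma).
\end{equation}
In particular, $T$ is square-integrable under some translate of $\gamma$. This
justifies all the Gaussian integrals of $T$ and $v$ below. Define
\[
 q(k)=\min(|k|,|k|^2),\qquad\theta(z)=e^{-(|z|+1)^2}.
\]

\begin{lemma}\label{lem:two}
There is $C<\infty$ such that, for every $Z\in\cH$ and $h=Z-Z^\star$,
\[
 \E\bigl[\theta(Z^\star)\,\theta(Z^{\star\prime})\,q(h-h')\bigr]\le C\,\Delta(Z).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $\gamma$. By~\eqref{eq:fenchel},
\eqref{eq:identity}, and~\eqref{eq:bass},
\begin{equation}\label{eq:integral}
 \Delta(Z)\ge\E\int G_Z(w+h,T(w))\,\varphi(w-Z^\star)\,dw.
\end{equation}
Put $k=h-h'$, $\ell=\max(1,|k|)$, and $u=k/(2\ell)$. Then $|u|\le\frac12$ and
$k-u=(2\ell-1)u$. Exchanging target points gives
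\[
 G_Z(a,y)+G_Z(\tilde a,\tilde y)
 =G_Z(a,\tilde y)+G_Z(\tilde a,y)+\ip{a-\tilde a}{\tilde y-y}.
\]
Since $G_Z\ge0$, it follows that for almost every $w$,
\begin{equation}\label{eq:swap}
 G_Z(w+h,T(w))+G_Z(w+u+h',T(w+u))\ge(2\ell-1)\ip u{T(w+u)-T(w)}.
\end{equation}

Let $\chi(w)=(2\pi)^{-d/2}e^{-|w|^2}$. For $|x|\le1$ we have
$\varphi(w+x-z)\ge\theta(z)\chi(w)$. Add~\eqref{eq:integral} to its primed
version, after substituting $w+u$ for $w$ in the latter. Using $\theta\le1$
and~\eqref{eq:swap}, we get
\[
 2\Delta(Z)\ge\E\bigl[\theta(Z^\star)\theta(Z^{\star\prime})\,
 (2\ell-1)\ip u{\Psi(u)-\Psi(0)}\bigr],\qquad
 \Psi(x)=\int T(w+x)\chi(w)\,dw.
\]

The map $\Psi$ is smooth, and
$\ip e{D\Psi(x)e}=\int\chi(w-x)\,\partial_{ee}v(dw)$ for each unit vector $e$.
The nonnegative measure $\partial_{ee}v$ is not zero. Otherwise positive
semidefiniteness of $D^2v$ would give $D^2v\,e=0$. Then $\ip eT$ would be
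constant, and $\nu$ would lie in a hyperplane. By compactness there is $m>0$
with $\ip x{\Psi(x)-\Psi(0)}\ge m|x|^2$ for $|x|\le1$. Finally,
$(2\ell-1)|u|^2\ge|k|^2/(4\ell)=q(k)/4$. The lemma follows with $C=8/m$.
\end{proof}

\subsection{When the states converge}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Assume (a), and let $h_t=Z_t-Z^\star$. Since $\Delta(Z_t)\to0$ and $\theta>0$,
Lemma~\ref{lem:two} shows that $h_t-h_t'\to0$ in probability. Let $c_t$ be a
coordinatewise median of $h_t$. The symmetrization inequality gives
$h_t-c_t\to0$ in probability. This proves (b). Any other choice of constants
changes the limit only by a translation, so~\eqref{eq:bass} gives the final
assertion. Clearly (b) implies (c).

Assume (c), and fix a Borel set $A$ with $\nu(A)>0$. Put
$a_n=\PP(Y_{t_n}\in A\mid\G)$ and $a=\PP(Y^\star\in A\mid\G)$. The vectors
$Y_{t_n}$ converge to $Y^\star$, and all of them have law $\nu$. Approximating
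$\mathbf 1_A$ in $L^1(\nu)$ by continuous functions shows that $a_n\to a$ in
$L^1$.

The numbers $a_n$ and $a_n'$ are the measures of one set under two translates
of $\gamma$, centered at $Z_{t_n}$ and $Z_{t_n}'$. Cauchy--Schwarz gives
\[
 a_n'\le\exp\bigl(|Z_{t_n}-Z_{t_n}'|^2/2\bigr)\sqrt{a_n}.
\]
Hence $|Z_{t_n}-Z_{t_n}'|\to\infty$ in probability on the event
$\{a=0,\ a'>0\}$. By tightness this event is null. Since $\E a=\nu(A)>0$, we
conclude that $a>0$ almost surely. The martingale coupling
$\Law(\bar X,Y^\star)$ therefore charges every product of sets of positive
marginal mass. This proves (a).
\end{proof}

\section{From convergence to rates}\label{sec:rates}

This section proves Theorem~\ref{thm:rates}. The letter $C$ denotes constants
that may change from line to line.

\subsection{Strictly irreducible pairs}

Here $p=0$, $\nu$ is nondegenerate, and the flow preserves the mean. We keep
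the notation of~\eqref{eq:bass}.

\emph{Step 1: the limit is bounded.}
Let $f(z)=\E v(z+\Gamma)$ and $F=\nabla f$. Then $f\ge v$ and $F(Z^\star)=X$.
The convex function $v^*$ is finite $\nu$-almost everywhere, hence on the
interior of the convex hull of $\supp\nu$. It is therefore bounded on the closed
$3b$-neighborhood of $\supp\mu$ for some $b>0$. For $x\in\supp\mu$ this gives
$v(z)\ge\ip zx+3b|z|-C$. Since $\ip z{F(z)}\ge f(z)-f(0)$,
\begin{equation}\label{eq:radial}
 \ip z{F(z)-x}\ge3b|z|-C\qquad(z\in\R^d,\ x\in\supp\mu).
\end{equation}
Taking $z=Z^\star$ and $x=X$ shows that $Z^\star$ is bounded. Translate $Z^\star$
and $v$ so that $\E Z^\star=\E Z_0$; the bound~\eqref{eq:radial} persists with
another $C$. As $Y_{Z^\star}=Y^\star$, the state $Z^\star$ minimizes $V$.

Put $h_t=Z_t-Z^\star$, so that $\E h_t=0$. The convex function
$\sqrt{1+|k|^2}-1$ lies between $q(k)/3$ and $q(k)$. Jensen's inequality in the
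second copy and Lemma~\ref{lem:two} give
\begin{equation}\label{eq:huber}
 \E q(h_t)\le C\,\Delta(Z_t).
\end{equation}
In particular, $Z_t\to Z^\star$ in probability. By convexity,
\begin{equation}\label{eq:dist}
 \frac d{dt}\norm{h_t}^2=-2\ip{g(Z_t)}{h_t}_\cH\le-2\Delta(Z_t).
\end{equation}

\emph{Step 2: distant states move inward.}
Let $F_t(z)=\E\nabla v_{Z_t}(z+\Gamma)$, so that $g(Z_t)=F_t(Z_t)-X$. With
$\mathcal E(a)=\exp(\ip a\Gamma-|a|^2/2)$, a Gaussian shift gives
\[
 F_t(z)=\E[Y_t\,\mathcal E(z-Z_t)\mid\G],\qquad
 F(z)=\E[Y^\star\mathcal E(z-Z^\star)\mid\G].
\]
We know that $\E[|Y_t-Y^\star|^2\mid\G]\to0$ and $Z_t\to Z^\star$ in
probability. By the conditional Cauchy--Schwarz inequality, the difference of
the right-hand sides tends to zero in probability, uniformly for $z$ in a ball.
The left-hand sides are deterministic, so $F_t\to F$ locally uniformly.

Similarly, $|F_t(0)|\le\E[|Y_t|^2\mid\G]^{1/2}e^{|Z_t|^2/2}$ almost surely. The
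norms $\norm{Y_t}$ and $\norm{Z_t}$ are bounded in $t$, the latter
by~\eqref{eq:dist}. Markov's inequality gives $\sup_t|F_t(0)|<\infty$.

By~\eqref{eq:radial}, there are $R$ and $t_0$ such that
$\ip e{F_t(Re)-x}\ge b$ for all $t\ge t_0$, $|e|=1$, and $x\in\supp\mu$. Also,
$r\mapsto\ip e{F_t(re)}$ is nondecreasing. Take the version of the flow with
absolutely continuous paths. For almost every time, its paths satisfy
$\frac d{dt}|Z_t|\le|X|+|F_t(0)|\le C$. When $t\ge t_0$ and $|Z_t|\ge R$, they
satisfy $\frac d{dt}|Z_t|\le-b$. Hence, for a constant $R_1\ge1$,
\begin{equation}\label{eq:pointwise}
 |h_t|\le R_1+(|Z_0|-bt)_+\qquad(t\ge0).
\end{equation}

\emph{Step 3: the upper bounds.}
Consider separately the cases $|h_t|\le2R_1$ and $|h_t|>2R_1$.
Then~\eqref{eq:pointwise} gives $|h_t|^2\le2R_1q(h_t)+4(|Z_0|-bt)_+^2$. Write
$y(t)=\norm{h_t}^2$ and $\tau(t)=\E(|Z_0|-bt)_+^2$. By~\eqref{eq:huber}
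and~\eqref{eq:dist}, $y'\le-c_1(y-4\tau)$ for some $c_1>0$. Both $y$ and $\tau$
are nonincreasing. Integration over $[t/2,t]$ yields
\[
 y(t)\le e^{-c_1t/2}y(0)+4\tau(t/2),
\]
which proves~\eqref{eq:tailrate}.

If $|Z_0|$ has an exponential moment, then $y$ decays exponentially. So does the
gap, since~\eqref{eq:dist} gives $\Delta(Z_{t+1})\le y(t)/2$. If $Z_0=Z^\star$,
there is nothing more to prove. Otherwise $\Delta(Z_0)>0$ by~\eqref{eq:huber},
and both $y$ and $\Delta(Z_\cdot)$ have negative derivative at zero. A
nonincreasing function $j\ge0$ with $j'(0)<0$ and exponential decay satisfies
$\inf_{t>0}t^{-1}\log(j(0)/j(t))>0$. This proves~\eqref{eq:exp}.

\emph{Step 4: necessity.}
If $\supp\nu$ has diameter $D<\infty$, then $|g(Z_t)|\le D$. Thus
$|h_t|\ge|Z_0|-\norm{Z^\star}_\infty-Dt$, and
\[
 \PP\bigl(|Z_0|>\norm{Z^\star}_\infty+Dt+1\bigr)\le\E q(h_t)
 \le\min\bigl\{\norm{h_t}^2,\ C\Delta(Z_t)\bigr\}.
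\]
Either estimate in~\eqref{eq:exp} therefore forces an exponential tail.
This completes (i).\qed

\subsection{Finite supports}

We may assume $Z_0=0$, because $\norm{W-Z_0}^2\le2\norm W^2+2\norm{Z_0}^2$. We
may also assume $\G=\sigma(X)$, because restricting $W$ can only increase
$\omega$ and $P$ does not depend on $\G$. Applying the minimax theorem
to~\eqref{eq:maxform} gives
\[
 \omega(t)=\max_{Y\in\K}\Bigl\{\E\ip\Gamma Y-P-\frac t2\,\eps_Y^2\Bigr\},
 \qquad\eps_Y=\norm{\E[Y\mid X]-\bar X}.
\]
Fix $Y\in\K$. Replace it by $\E[Y\mid X,\Gamma]$, and then use Strassen's theorem
to add conditionally centered noise so that its law is $\nu$. Neither term in
the maximum changes.

The law of $(X,Y)$ is now a finite matrix. It has the correct marginals and
satisfies the linear equations $\E[Y\mid X]=\bar X$ up to $C\eps_Y$. The exact
system is solved by $\Law(X,Y^\star)$. By (K4), we can change $Y$ on an event $A$
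with $\PP(A)\le C\eps_Y$ and obtain an element of $\K_0$. Splitting at
$|\Gamma|=2\sqrt{\log t}$, we get for $t\ge2$
\[
 \E\ip\Gamma Y-P\le C\,\E[|\Gamma|;A]\le C\eps_Y\sqrt{\log t}+C/t.
\]
Maximizing over $\eps_Y$ gives $\omega(t)\le Ct^{-1}\log t$. This proves
(ii).\qed

\subsection{Arbitrarily slow convergence}

We place the mass on pairs of nearby horizontal lines. The martingale
constraint almost forbids exchanges between the two lines of a pair, but the
flow takes a long time to detect this.

\emph{The marginals.}
Let $0<\eps_k\le2^{-k-3}$, $k\ge1$, be a decreasing sequence, to be chosen
later. For a label $i=(k,s)$ with $s=\pm1$, write $k_i=k$ and $s_i=s$, and put
\[
 m_i=2^{-k-1},\qquad u_i=2^{-k}+s\eps_k,\qquad\beta_i=m_i\eps_k^2.
\]
The level $u_i$ is at distance at least $2\eps_k$ from every other level. Let $I$
have law $(m_i)$. Given $I=i$, set $J=i$ with probability $1-\beta_i$, and
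otherwise draw $J$ with probabilities proportional to $m_j\beta_j$. The pair
$(I,J)$ is exchangeable. With an independent symmetric sign $\epsilon$, put
\[
 Y=(s_J+2\epsilon,\ u_J),\qquad X=\E[Y\mid I],
\]
and let $\mu,\nu$ be the laws of $X,Y$. They are compactly supported. The pair is
irreducible, since this coupling joins every atom of $\mu$ to every atom of
$\nu$. On $\{I=i\}$ we have $|X_1-s_i|\le2\beta_i$ and $|X_2-u_i|\le\beta_i$.
Hence $\G=\sigma(X)=\sigma(I)$. All constants below are absolute.

\emph{The optimizer almost stays on its line.}
Fix $i=(k,s)$ and $c=u_i\pm\eps_k$. Conditionally on $I$, the Jensen gap of
$(\cdot-c)_+$ is at most both $\E[(Y_2-c)_+\mid I]$ and $\E[(c-Y_2)_+\mid I]$.
Every level below $c$ has index at least $k$. By exchangeability,
\[
 \E(Y_2-c)_+-\E(X_2-c)_+\le\PP(c\text{ separates }u_I\text{ and }u_J)\le2\beta_i.
\]
The left-hand side is unchanged when $Y$ is replaced by $Y^\star$. It is then a
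weighted sum of nonnegative conditional Jensen gaps. Keeping only the label $i$,
for both choices of $c$, gives
\[
 \PP(Y_2^\star\ne u_i\mid I=i)\le\frac{4\beta_i}{m_i\eps_k}=4\eps_k.
\]
Also $\E[Y_1^\star\mid I=i]=s+O(\eps_k)$. So the law of $Y^\star$ given $I=i$ is
within $C\eps_k$, in total variation, of the uniform law on the two points
$(s\pm2,u_i)$. Let $\mathcal I$ be the standard normal density composed with the
normal quantile function. Since $2\E|\Gamma_1|=4\mathcal I(\frac12)$,
\[
 \E[\ip\Gamma{Y^\star}\mid I=i]\le4\mathcal I(\tfrac12)+C\sqrt{\eps_k}.
\]

\emph{A nearly admissible competitor.}
The four atoms of $\nu$ on the levels with index $k$ have first coordinates
$-3,-1,1,3$. On $\{I=(k,1)\}$, let $\tilde Y$ take these atoms with probabilities
\[
 \bigl(a,\ \tfrac12-3a,\ 3a,\ \tfrac12-a\bigr),
\]
with $\tilde Y_1$ nondecreasing in $\Gamma_1$. On $\{I=(k,-1)\}$, use the reversed
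probabilities. Then $\tilde Y$ is uniform on the four atoms given $k_I=k$, and
$\E[\tilde Y_1\mid I]=s_I$. Its conditional covariance with $\Gamma$ is
\[
 2\bigl[\mathcal I(a)+\mathcal I(\tfrac12-2a)+\mathcal I(\tfrac12+a)\bigr].
\]
We have $\mathcal I(a)/a\to\infty$ as $a\downarrow0$, and $\mathcal I$ is smooth at
$\frac12$. For a fixed small $a$, this covariance therefore equals
$4\mathcal I(\frac12)+c_0$ with $c_0>0$.

Change $\tilde Y$ on an event of conditional probability at most $C\eps_k$, so
that its law given $k_I=k$ equals that of $Y^\star$. Put $\tilde Y=Y^\star$ on
$\{k_I\ne k\}$. Now $\tilde Y\sim\nu$ and $|\E[\tilde Y\mid\G]-X|\le C\eps_k$.
By~\eqref{eq:fenchel} and~\eqref{eq:identity},
\begin{equation}\label{eq:slow}
 \Delta(Z)\ge\E\ip{Z+\Gamma}{\tilde Y-Y^\star}
 \ge2^{-k}\bigl(c_0-C\sqrt{\eps_k}\bigr)-C\eps_k\norm Z.
\end{equation}

\emph{Choice of the parameters.}
Let $\bar\rho(t)=t^{-1}\int_0^t\rho(r)\,dr\ge\rho(t)$. Choose $t_k\ge k$ with
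$\bar\rho(t_k)\le4^{-k}$. The flow from $0$ satisfies $\norm{Z_t}\le7t$, whatever
the sequence $(\eps_k)$. By~\eqref{eq:slow}, we can choose that sequence so that
$\Delta(Z_{t_k})\ge c_02^{-k-1}$ for all $k$. Hence the gap is not
$O(\bar\rho(t))$, and so it is not $O(\rho(t))$.

Finally, \eqref{eq:identity} gives
$\E\ip\Gamma{Y_t-Y^\star}=\Delta(Z_t)+\frac12\frac d{dt}\norm{Z_t}^2$. Integrating,
\[
 \Delta(Z_t)\le\frac{\sqrt2}t\int_0^t\norm{Y_r-Y^\star}\,dr.
\]
If $\norm{Y_t-Y^\star}$ were $O(\rho(t))$, the gap would be $O(\bar\rho(t))$. This
proves (iii).\qed

\section{Stopping the flow on inexact marginals}\label{sec:inexact}

\begin{proof}[Proof of Theorem~\ref{thm:inexact}]
Let $V'$ be the functional for $(X',\nu')$, and let $Z$ be its flow at time
$1/\delta$. Gluing optimal couplings gives
\[
 V'(W)\le V(W)+\delta(\norm W+\sqrt d)
 =P+\Delta(W)+\delta(\norm W+\sqrt d)\qquad(W\in\cH).
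\]
The convexity argument for~\eqref{eq:evi}, applied to $V'$ with a fixed
comparison point, yields
\[
 V'(Z)\le V'(W)+\frac\delta2\norm W^2-\frac\delta2\norm{Z-W}^2.
\]
Choose $\hat Y\sim\nu'$ with $\norm{\hat Y-Y^\star}=W_2(\nu,\nu')$. Using
$\E[Y^\star\mid\G]=X$, we have
\begin{align*}
 A:=\E\ip{Z+\Gamma}{Y'-\hat Y}
 &=V'(Z)-P+\ip Z{X'-X}_\cH+\E\ip{Z+\Gamma}{Y^\star-\hat Y}\\
 &\le V'(Z)-P+\delta(\norm Z+\sqrt d).
\end{align*}
Combine these three estimates with $\norm Z\le\norm W+\norm{Z-W}$. The
inequalities $r-r^2/2\le\frac12$ and $2r\le r^2/2+2$ give
\[
 A\le\Delta(W)+\delta\norm W^2+\delta\bigl(\tfrac52+2\sqrt d\bigr).
\]
Taking the infimum over $W$ shows that $A\le2\,\omega(1/\delta)+5\sqrt d\,\delta$.
Now apply Lemma~\ref{lem:one} with the target $\nu'$, whose parameter $\sigma$ is
larger by at most $\delta$. Adding $\E|\hat Y-Y^\star|\le\delta$ completes the
proof.
\end{proof}

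\paragraph{Comment.}
An error $\delta$ in the marginals changes the functional by about
$\delta\norm Z$. Until time $1/\delta$, the state is too small for this change to
matter. Stopping cannot be omitted. By the instability theorem of~\cite{BHP}, the
limits of the perturbed flows may stay away from $Y^\star$ as $\delta\to0$.

\section{Significance and relation to other work}\label{sec:related}

\subsection{The question answered}

The Bass functional was introduced in~\cite{BST}, and its lift and flow
in~\cite{BPS}. Both~\cite{BPS} and~\cite{Lit} work under assumptions that
provide a bounded minimizer. Theorem~\ref{thm:main} shows that no minimizer is
needed to compute the martingale. Theorem~\ref{thm:rates}(i) contains the two
exponential estimates of~\cite{Lit}. It dispenses with the target density and
with convexity and compactness of the target support. For compact targets it
also determines exactly which initial states have an exponential rate, a case
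that~\cite{Lit} leaves open for unbounded states. Theorem~\ref{thm:rates}(iii)
shows that irreducibility and compact support alone give no rate.

\subsection{Fixed-point methods and dual sequences}

The iteration of Conze and Henry-Labord\`ere~\cite{CHL} was analyzed on the line
by Acciaio, Marini, and Pammer~\cite{AMP}. Hasenbichler, Joseph, Loeper,
Ob\l\'oj, and Pammer~\cite{HJLOP} treat its multidimensional form, the martingale
Sinkhorn algorithm, for irreducible pairs. They prove that its accumulation
points are Bass potentials, which are optimal when they are integrable.
By~\cite{BHP}, that qualification matters: the fixed-point equations can have
non-optimal solutions. The flow avoids them from every initial state in $\cH$.
We know of no earlier iterative method proved to converge to stretched Brownian
motion for all pairs in convex order.

Schachermayer and Tschiderer~\cite{ST} and Schachermayer and Siorpaes~\cite{SS}
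study the convergence of given dual optimizing sequences of potentials. The
former paper also decomposes stretched Brownian motion in the reducible case.
Our bound~\eqref{eq:errorbound} concerns the associated martingales, is
quantitative, and does not use the decomposition. Ercan~\cite[Section~16]{Ercan}
studies how a loss in the primal objective controls a competitor, using curvature
of the terminal law.

\subsection{Instability and regularization}

Martingale transport is unstable in dimensions $d\ge2$~\cite{BJ,BHP}. Mattesini
and Wiesel~\cite{MW} recover continuity for linear costs when reference couplings
with two-sided density bounds exist. Guo and Ob\l\'oj~\cite{GO} obtain consistent
approximations for linear costs by relaxing the martingale constraint.
Theorem~\ref{thm:inexact} follows the latter principle. The stopping time acts as
the relaxation, and the conclusion concerns the optimizer itself.

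\subsection{Where the tools come from}

Bounding a transport error by a duality gap is an established technique. It goes
back to an argument of Ambrosio reported in~\cite{Gigli}; see
also~\cite{Berman,LN} and the recent Fenchel-gap estimates in~\cite{Ford,WW}.
Lemma~\ref{lem:one} is a version for Gaussian mixtures, and what we use is its
independence of the mixing law. The convergence of the velocity to the gradient
of least norm is a general property of convex flows~\cite{Pazy,HS,Sakabe}, and
Section~\ref{sec:flow} adapts standard arguments of that theory. The use of two
copies in Lemma~\ref{lem:two} comes from~\cite{Lit}, where it is combined with
entropic regularization. We replace the regularization by an exchange of target
points. The inward drift in Section~\ref{sec:rates} follows the confinement
argument of~\cite{BPS}.

\paragraph{Limitations.}
Each evaluation of the gradient requires a Brenier map, and we do not estimate
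its cost. In general, the states are shown to converge only in probability. We
prove no exponential rate for sources with unbounded support, and the constants
in Theorem~\ref{thm:rates} are not explicit. The stopping rule requires an upper
bound for the error in the marginals. Nothing is claimed about which Bass
martingale the martingale Sinkhorn algorithm selects.

\section{Verification and use of AI}

This paper, including its proofs, was produced by an AI language model. Unlike
the result of~\cite{Lit}, its theorems have not been formally verified. The
external results on which they depend are listed in Section~\ref{sec:setting}.

\section{Conclusion}

The lifted Bass flow computes stretched Brownian motion for all marginals with
finite second moments, after projecting the source if convex order fails. The
reason is that the functional gap controls the martingale uniformly in the state.
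Convex order and irreducibility determine how the states behave. Strict
irreducibility and an exponential moment of the initial state give an exponential
rate. None of these conditions is needed for the martingales to converge.

\begin{thebibliography}{99}\small
\bibitem{AMP} B.~Acciaio, A.~Marini, G.~Pammer, Calibration of the Bass local
volatility model, \emph{SIAM J. Financial Math.} (2025).
\bibitem{ACJ} A.~Alfonsi, J.~Corbetta, B.~Jourdain, Sampling of probability
measures in the convex order by Wasserstein projection, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 56 (2020).
\bibitem{BBHK} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, S.~K\"allblad,
Martingale Benamou--Brenier: a probabilistic perspective, \emph{Ann. Probab.} 48
(2020).
\bibitem{BBST} J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer,
B.~Tschiderer, Existence of Bass martingales and the martingale Benamou--Brenier
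problem in $\R^d$, arXiv:2306.11019.
\bibitem{BPS} J.~Backhoff-Veraguas, G.~Pammer, W.~Schachermayer, The gradient
flow of the Bass functional in martingale optimal transport, arXiv:2407.18781.
\bibitem{BST} J.~Backhoff-Veraguas, W.~Schachermayer, B.~Tschiderer, The Bass
functional of martingale transport, arXiv:2309.11181.
\bibitem{BHP} M.~Beiglb\"ock, M.~Hasenbichler, G.~Pammer, Bass martingales need
not stretch, arXiv:2611.06758.
\bibitem{Berman} R.~J.~Berman, Convergence rates for discretized Monge--Amp\`ere
equations and quantitative stability of optimal transport, \emph{Found. Comput.
Math.} 21 (2021).
\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BJ} M.~Br\"uckerhoff, N.~Juillet, Instability of martingale optimal
transport in dimension $d\ge2$, \emph{Electron. Commun. Probab.} 27 (2022).
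\bibitem{CHL} A.~Conze, P.~Henry-Labord\`ere, Bass construction with
multi-marginals: lightspeed computation in a new local volatility model, SSRN
preprint, 2021.
\bibitem{Ercan} E.~Ercan, Vector balancing in convex order, arXiv:2609.38228.
\bibitem{Ford} W.~Ford, Quantitative stability, coercivity and uniqueness of
optimal transport plans, arXiv:2609.35574.
\bibitem{Gigli} N.~Gigli, On H\"older continuity-in-time of the optimal transport
map towards measures along a curve, \emph{Proc. Edinb. Math. Soc.} 54 (2011).
\bibitem{GJ} N.~Gozlan, N.~Juillet, On a mixture of Brenier and Strassen
theorems, \emph{Proc. Lond. Math. Soc.} 120 (2020).
\bibitem{GO} G.~Guo, J.~Ob\l\'oj, Computational methods for martingale optimal
transport problems, \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{HJLOP} M.~Hasenbichler, B.~Joseph, G.~Loeper, J.~Ob\l\'oj, G.~Pammer,
The martingale Sinkhorn algorithm, arXiv:2310.13797.
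\bibitem{HS} H.~Hirai, K.~Sakabe, Gradient descent for unbounded convex functions
on Hadamard manifolds and its applications to scaling problems, arXiv:2404.09746.
\bibitem{Hoffman} A.~J.~Hoffman, On approximate solutions of systems of linear
inequalities, \emph{J. Res. Nat. Bur. Standards} 49 (1952).
\bibitem{LN} W.~Li, R.~H.~Nochetto, Quantitative stability and error estimates
for optimal transport plans, \emph{IMA J. Numer. Anal.} 41 (2021).
\bibitem{Lit} D.~Litvinov, Exponential convergence of the lifted gradient flow of
the Bass functional, arXiv preprint, October 2026.
\bibitem{MW} F.~Mattesini, J.~Wiesel, On the continuity of martingale optimal
transport in higher dimensions, arXiv:2611.16429.
\bibitem{Pazy} A.~Pazy, Asymptotic behavior of contractions in Hilbert space,
\emph{Israel J. Math.} 9 (1971).
\bibitem{Sakabe} K.~Sakabe, Nesterov's accelerated gradient for unbounded convex
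functions finds the minimum-norm point in the dual space, arXiv:2602.08618.
\bibitem{SS} W.~Schachermayer, P.~Siorpaes, Stretched Brownian motion:
convergence of dual optimising sequences, arXiv:2508.20017.
\bibitem{ST} W.~Schachermayer, B.~Tschiderer, The decomposition of stretched
Brownian motion into Bass martingales, arXiv:2406.10656.
\bibitem{WW} S.~Wang, X.~Wang, Quantitative stability of optimal transport via
regularization, arXiv:2610.09640.
\end{thebibliography}

\end{document}
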